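# Crumpled manifolds avoiding a point close to $D=2$: Freezing of the effective coupling and the correction-to-scaling exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian manifold repelled by one point is the simplest model of excluded volume in tethered membranes. Pinnow and Wiese summed its perturbation series for internal dimension $D\to2$ at fixed bare coupling $z$. From an expansion in $2-D$ they inferred that the correction-to-scaling exponent $\omega$ vanishes at least quadratically. We determine the effective coupling near $D=2$ *uniformly in* $z$. Their sum holds up to $\ln z=D/(2-D)$, where a third-order freezing transition takes place. An explicit second branch then leads to the fixed point. We prove that $\omega\simeq(2-D)/2$ in every embedding dimension $d$, so that $\omega$ vanishes linearly. On a hierarchical network of dimension $D$ we also obtain the next term, $-(d-1)(2-D)^2/32$. The derivations are non-perturbative and use no ansatz.

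## 1 Introduction

Excluded volume changes the large-scale shape of fluctuating objects. For polymers this is well understood. For tethered membranes the upper critical dimension is infinite, and an $\varepsilon$-expansion has to be extrapolated from internal dimensions $D<2$. The standard test case is a phantom manifold in $\mathbb R^d$ repelled by the origin [1,2],

$$\mathcal H=\frac12\int_x(\nabla r)^2+g_0\int_x\delta^d(r(x)).\tag{1.1}$$

Its roughness is $\nu=(2-D)/2$. At internal size $L$ the dimensionless bare coupling is $z=g_0L^\varepsilon$, with $\varepsilon=D-\nu d$.

Pinnow and Wiese [3,4,5] found that for $D\to2$ at fixed $z$ the effective coupling $g(z)$ tends to

$$f(z)=z\sum_{N\ge0}\frac{(-z)^N}{N!\,(N+1)^{d/2+1}}=\frac{(\ln z)^{d/2}}{\Gamma(1+d/2)}\Big[1+O\Big(\frac1{\ln z}\Big)\Big].\tag{1.2}$$

They computed corrections to fourth order in $2-D$. For $D<2$ one expects saturation, $g^*-g(z)\sim z^{-\omega/\varepsilon}$. Matching their series to an ansatz gave $\omega\approx0.305\,\varepsilon(2-D)^2$. They stressed that this coefficient is ambiguous, but concluded that there is no linear term. To our knowledge neither $g^*$ nor $\omega$ has been determined near $D=2$ since.

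Related work treats other regimes. Functional renormalization has been applied to walls and attractive defects [6,7], and vector fields avoiding a ball have been studied at $D=2$ [8]. For scalar fractional Brownian fields, Molchan [9] showed that the probability of staying below a wall on $[-L,L]^D$ is $L^{-D+o(1)}$. Mönch [10] obtained the lower tail of the local time for $D=d=1$.

We have two goals. The first is the whole crossover from (1.2) to the fixed point, given in (3.2) and (3.3). It yields

$$g^*\simeq\frac{1}{\Gamma(1+d/2)}\Big(\frac{8}{2-D}\Big)^{d/2}.\tag{1.3}$$

The second is the exponent, with $z\to\infty$ taken first. For every $d$ and small $\nu$ we prove

$$\nu\,\big(1-C\nu^{1/4}|\ln\nu|^{1/2}\big)\le\omega\le\nu .\tag{1.4}$$

For $d=1$ on a two-dimensional torus of any roughness $0<\nu<1$, we find $\omega=\nu$ exactly. On the hierarchical network we find

$$\omega=\frac{2-D}{2}-\frac{d-1}{32}(2-D)^2+O\big((2-D)^{5/2}|\ln(2-D)|\big).\tag{1.5}$$

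In [5], non-integer $D$ is defined by continuing each diagram. The limit $z\to\infty$ calls for a definition beyond perturbation theory, so we work with actual Gaussian manifolds having the required exponents. Our results refer to these.

## 2 Model and physical observables

### 2.1 The model

Set $L=1$. The internal space $\mathcal M$ is a compact metric space of diameter at most 1. It carries a probability measure $\int_x$ for which

$$A^{-1}\ell^D\le|B(x,\ell)|\le A\ell^D\qquad(0<\ell\le1,\ \ 1\le D\le2).\tag{2.1}$$

The free field has $d$ independent components and is built scale by scale: $r=\lim_{t\to\infty}r_t$, with

$$r_t(x)=r_0(x)+\sqrt{2\nu}\int_0^te^{-\nu u}\,dW_u(x),\qquad\langle dW_u(x)\,dW_u(y)\rangle=K(e^u|x-y|)\,du .\tag{2.2}$$

Here $W$ is Gaussian with independent increments in $u$. We require $K(0)=1$, $1-K(\ell)\le A\ell^2$, and $K(\ell)=0$ for $\ell\ge1$. The independent centered Gaussian field $r_0$ has variance at most $A\nu$, and its increments have variance at most $A\nu|x-y|^2$. Always $0<\nu<1$ and $\varepsilon=D-\nu d>0$. Write $\mathcal C(x,y)=\frac1{2d}\langle(r(x)-r(y))^2\rangle$.

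This covers the following realizations of (1.1).

**(a) Dyson's hierarchical network** [11]. The points are infinite binary sequences, at distance $2^{-k/D}$ if their common prefix has length $k$. Take $r_0=0$ and $K=1$ on $[0,1)$. For $\nu=(2-D)/2$ this gives exactly $\mathcal C=|x-y|^{2-D}$, for real $D<2$.

**(b) The two-dimensional torus** with elastic energy $|k|^{2+2\nu}|r_k|^2$ (appendix A). This is the generalized elasticity used in [2,3]. Here $2\nu$ takes the role of $2-D$.

**(c) Fractal subsets of that torus** obeying (2.1), with the field of (b) and $\nu=(2-D)/2$.

Constants $c,C>0$ depend only on $d$ and $A$, and $\nu$ is assumed small. Sections 2.2, 2.3, 4.1 and 4.2 hold for all admissible $\nu$, with constants that may then depend on $\nu$. We write $\langle\cdot\rangle_t$ and $\mathbb P_t$ for conditioning on all modes up to scale $t$.

### 2.2 Density and effective coupling

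Let $\int_a=(2\pi)^{-d/2}\int d^da$. The density of the manifold at $a$, and its coarse-grained version, are

$$n(a)=(2\pi)^{d/2}\int_x\delta^d(r(x)-a),\qquad n_t(a)=\langle n(a)\rangle_t=\int_xp_t(a-r_t(x)),\tag{2.3}$$

where $p_t(y)=e^{d\nu t}\exp(-\frac12e^{2\nu t}y^2)$. A subscript $Q$ restricts the integral to $Q\subset\mathcal M$.

Each $p_t(a-r_t(x))$ is a martingale in $t$, bounded by $e^{d\nu t}$. Two points at distance $e^{-u}$ evolve independently after scale $u$. For $u>t$, the conditional mean of the product of their martingales is therefore at most $e^{d\nu u}p_t(a-r_t(y))$. Integrating with (2.1) gives

$$\langle n_Q^2\rangle_t\le n_{Q,t}^2+Ce^{-\varepsilon t}\,n_{Q,t}.\tag{2.4}$$

In particular $n(a)$ exists as the $L^2$ limit of $n_t(a)$. The effective coupling is

$$g(z)=\int_a\langle1-e^{-zn(a)}\rangle .\tag{2.5}$$

Expanding in $z$ gives the perturbation series of [5] with correlator $\mathcal C$, in the normalization of (1.2). Replacing $n(a)$ by $e^{-a^2/2}$ gives $f(z)$.

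The density vanishes outside the range $\mathcal R=r(\mathcal M)$. Hence $g^*=g(\infty)$ is finite, and

$$g^*-g(z)=\int_a\langle e^{-zn(a)}\,1_{n(a)>0}\rangle .\tag{2.6}$$

A bound on $\omega$ will always mean a bound on both the lower and the upper limit of $-\varepsilon\ln(g^*-g(z))/\ln z$ as $z\to\infty$.

### 2.3 Eliminating the short scales

Let $g_T$ be (2.5) with $n_T$ in place of $n$. We claim that there is $\theta_1>0$ such that

$$c\,g_T'(z)\le g'(z)\le C\,g_T'(cz)\qquad\text{for }z\le\theta_1e^{\varepsilon T}.\tag{2.7}$$

For the first inequality, apply Jensen's inequality with the weight $n/n_T$ and use (2.4):

$$\langle ne^{-zn}\rangle_T\ge n_T\exp(-z\langle n^2\rangle_T/n_T)\ge c\,n_Te^{-zn_T}.$$

For the second, divide $\mathcal M$ into the nearest-point cells of a maximal $e^{-T}$-separated set. In each cell, (2.4) gives $\langle n_Q^2\rangle_T\le Ce^{-\varepsilon T}n_{Q,T}$. Thus $\langle e^{-zn_Q}\rangle_T\le e^{-zn_{Q,T}/2}$ if $\theta_1$ is small.

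By (2.1), the cells fall into a bounded number of classes within which they are at least $e^{-T}$ apart, and hence conditionally independent. Keeping the class that contributes most to $n_T$ gives $\langle e^{-zn}\rangle_T\le e^{-cz n_T}$. Since $ye^{-y}\le e^{-y/2}$, we obtain

$$\langle ne^{-zn}\rangle_T\le\min(n_T,\,z^{-1}e^{-czn_T})\le Cn_Te^{-czn_T},$$

which proves (2.7).

Since $g'$ decreases and $g^*-g=\int_z^\infty g'$, we can read off $\omega$ as the decay rate in $T$ of $zg_T'(z)$ at $z=\theta e^{\varepsilon T}$, for small fixed $\theta$.

## 3 Complete summation at arbitrary coupling

### 3.1 The crossover function

Define

$$s=\frac{\nu\ln z}{D},\qquad R=2\sqrt{D/\nu},\qquad\bar g=\int_a1_{|a|\le R}=\frac{(2D/\nu)^{d/2}}{\Gamma(1+d/2)} .\tag{3.1}$$

We claim that, uniformly in $0<z\le\infty$,

$$g(z)=f(z)\,\big[1+O(\nu^{1/6})\big],\qquad s\le\tfrac12,\tag{3.2}$$

$$g(z)=\bar g\,\big(1-\tfrac12e^{1/2-s}\big)^d\,\big[1+O(\nu^{1/2})\big],\qquad s\ge\tfrac12.\tag{3.3}$$

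At fixed $s>0$ this says that $g/\bar g\to\rho(s)^d$, where

$$\rho(s)=\sqrt{s/2}\quad(s\le\tfrac12),\qquad\rho(s)=1-\tfrac12e^{1/2-s}\quad(s\ge\tfrac12).\tag{3.4}$$

This concave function has two continuous derivatives at $s=1/2$, and its third derivative jumps. Taking $z=\infty$ gives (1.3).

The mechanism is the freezing known from branching random walks and random energy models [12,13]. If $W_u(x)$ drifts with speed $\sqrt{2D}\,v(\nu u)$, the point $x$ reaches the distance $R\rho_v$ at a cost $e^{-Ds_v/\nu}$ in probability, where

$$\rho_v=\int_0^\infty v(\tau)e^{-\tau}d\tau,\qquad s_v=\int_0^\infty v(\tau)^2d\tau .$$

The cheapest profile is proportional to $e^{-\tau}$. For $s>1/2$ it starts above 1, and the manifold has too few independent pieces to realize it. The relevant profile is $v_s=\min(1,\alpha e^{-\tau})$, with $\alpha$ fixed by $s_{v_s}=s$. It gives $\rho_{v_s}=\rho(s)$. We now prove (3.2) and (3.3).

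### 3.2 Small $s$

The variance of $r(x)$ lies in $[1,1+A\nu]$, so

$$(1+A\nu)^{-d/2}e^{-a^2/2}\le\langle n(a)\rangle\le e^{-a^2/(2+2A\nu)}.$$

Jensen's inequality gives $g\le(1+A\nu)^{d/2}f$ for all $z$. This is the upper bound in (3.2).

Let $\Sigma$ be the covariance matrix of one component at two points at distance $e^{-u}$. Then $\Sigma\ge e^{-2\nu u}\,\mathbb I$, and its entries sum to at most $2(1+w)$, where $w=2\nu(A+u)$. By Cauchy–Schwarz, the entries of $\Sigma^{-1}$ sum to at least $2(1-w)$. Hence $e^{a^2}\langle n(a)^2\rangle\le\int_x\int_ye^{(d+a^2)w}$, and for $\nu a^2\le c$,

$$\big\langle(e^{a^2/2}n(a)-1)^2\big\rangle\le C\nu(1+a^2).\tag{3.5}$$

For $s\le\nu^{1/3}$, the region $a^2>4D\nu^{-2/3}$ carries an exponentially small fraction of $f(z)$. On its complement use

$$1-e^{-zn}\ge\min(1,e^{a^2/2}n)\,\big(1-e^{-ze^{-a^2/2}}\big).$$

With (3.5) this proves (3.2) for $s\le\nu^{1/3}$.

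### 3.3 Filling a ball

Let $\eta\ge\sqrt\nu$ be small, $b=5/(D\eta)$ and $t\ge b$. Let $v$ have compact support and values in $[0,1-\eta]$. Consider the annulus

$$\mathcal A=\mathcal A_t(x)=\{y:\ e^{-t}\le|x-y|\le e^{b-t}\}.$$

We claim that whenever $|a-r_t|\le\rho_vRe^{-\nu t}$ throughout $\mathcal A$,

$$\mathbb P_t\Big[n_{\mathcal A}(a)<e^{-\varepsilon t-(1+\eta)Ds_v/\nu-3/\eta}\Big]\le\exp(-e^{1/\eta}).\tag{3.6}$$

The proof uses a truncated second moment, as for multiplicative chaos [14]. Take a ball $Q\subset\mathcal A$ of radius $e^{-t}$. For $y\in Q$ and $u\ge t$ put

$$\mu_u=\sqrt{2D}\,v(\nu(u-t))\,\frac{e^{\nu t}(a-r_t(y))}{\rho_vR},\qquad V_u=\int_t^u\mu^2,\qquad d\tilde W=dW(y)-\mu\,du,$$

$$G_u=\int_t^u\mu\cdot d\tilde W+\tfrac12V_u,\qquad Z_u=\sqrt{2\nu}\int_t^ue^{-\nu u'}d\tilde W_{u'},\qquad M_u(y)=e^{G_u-d\nu t}\,p_u(Z_u).$$

By Girsanov's formula, $M_u$ is a martingale with $M_t=1$. Weighting with it makes $\tilde W$ a Brownian motion conditioned on $Z_\infty=0$. Beyond the support of $\mu$ we have $Z_u=r_u(y)-a$.

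Let $E(y)$ be the event that $|\int_t^u\mu\cdot d\tilde W|\le\eta V_u/2+2/\eta$ for all $u$. For a free Brownian motion, the exponential martingale inequality gives it probability at least $1-2e^{-2}>1/2$. The event is convex and symmetric. By Anderson's inequality [15], conditioning on $Z_\infty=0$ cannot lower its probability.

On $E(y)$ we have $G_u\le D(1-\eta)(u-t)+2/\eta$. Since $d\nu\le D\eta/2$, the two-point argument leading to (2.4) bounds the conditional mean of $1_{E(y)}M_u(y)\,1_{E(y')}M_u(y')$ by

$$e^{2/\eta}\max\big(1,(e^t|y-y'|)^{-D(1-\eta/2)}\big).$$

Thus $X=\lim_{u\to\infty}|Q|^{-1}\int_{y\in Q}1_{E(y)}M_u(y)$ satisfies $\langle X\rangle_t\ge\frac12$ and $\langle X^2\rangle_t\le Ce^{2/\eta}/\eta$. By the Paley–Zygmund inequality, $X\ge\frac14$ with probability at least $e^{-3/\eta}$. On the other hand,

$$X\le|Q|^{-1}e^{-d\nu t+(1+\eta)Ds_v/\nu+2/\eta}\,n_Q(a).$$

So $X\ge\frac14$ puts $n_Q(a)$ above the threshold in (3.6). By (2.1), $\mathcal A$ contains $ce^{5/\eta}$ such balls at mutual distance at least $e^{-t}$. They are conditionally independent, and (3.6) follows.

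The choice $v=(1-\eta)1_{[0,\ln(1/\eta)]}$ gives a special case needed later. With $\theta_0=e^{-1/\nu^2}$,

$$|a-r_t|\le(1-2\eta)Re^{-\nu t}\text{ on }\mathcal A\quad\Longrightarrow\quad\mathbb P_t\big[n_{\mathcal A}(a)<2\theta_0e^{-\varepsilon t}\big]\le\exp(-e^{1/\eta}).\tag{3.7}$$

### 3.4 Through the transition

Let $s\ge\nu^{1/3}$. Apply (3.6) with $\eta=\sqrt\nu$, $t=b$ and $v=(1-\eta)v_{s'}$, where $s'=s-9\eta/D$. Truncate $v$ so late that $\rho_v\ge(1-2\eta)\rho(s')$. For each $a$ with $|a|\le\rho_vRe^{-\nu b}-\max|r_b|$, we get $zn(a)\ge e^{1/\eta}$, except with probability $\exp(-e^{1/\eta})$.

Appendix A gives $\langle\max|r_b|\rangle\le C$, and concavity gives $\rho(s')\ge\rho(s)s'/s$. By Jensen's inequality,

$$g(z)\ge\bar g\,\rho(s)^d\,\big[1-C\sqrt\nu\,(1+1/s)\big].$$

Together with (1.2), this completes (3.2) and proves the lower bound in (3.3).

For the upper bound let $\tau_0=s-\frac12\ge0$. Integration by parts gives

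$$r=r_0+\nu\sqrt{2\nu}\int_0^{\tau_0/\nu}e^{-\nu u}W_u\,du+e^{-\tau_0}Y,\qquad Y=\sqrt{2\nu}\int_0^\infty v_s(\nu u)\,dW_u .$$

Let $a_0$ be the maximum over $x$ of the modulus of the sum of the first two terms. By (A.2),

$$\langle a_0^d\rangle^{1/d}\le R\,[1-(1+\tau_0)e^{-\tau_0}]+C.$$

Each component of $Y(x)$ has variance $2s$. By (A.1), $|Y(x)|$ exceeds $Y_0=sR+\sqrt{2sd}$ with probability at most $1/z$. The radius $a_1=a_0+e^{-\tau_0}Y_0$ obeys $\langle a_1^d\rangle^{1/d}\le R\rho(s)+C$.

In (2.5), bound $1-e^{-zn}$ by 1 inside this radius and by $zn$ outside. Then

$$g(z)\le\bar g\,\langle(a_1/R)^d\rangle+z\int_x\mathbb P[|Y(x)|>Y_0]\le\bar g\,(\rho(s)+C\sqrt\nu)^d+1 .$$

This proves (3.3).

## 4 The correction-to-scaling exponent

The limiting curve (3.3) approaches $\bar g$ as $z^{-\nu/D}$, which suggests $\omega\simeq\nu$. However, the error term in (3.3) eventually exceeds $g^*-g$. The exponent therefore needs a separate argument.

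### 4.1 An upper bound

Let $z=\theta e^{\varepsilon T}$ and $\xi=e^{\nu T}(a-r_T(x))$. Under the probability weight proportional to $e^{-\xi^2/2}dx$, the mean of $e^{\xi^2/2}$ is $e^{d\nu T}/n_T$. Jensen's inequality then bounds the mean of $|\xi|$ and gives

$$|\nabla\ln n_T|\le e^{\nu T}\sqrt{2\ln(e^{d\nu T}/n_T)} .$$

Where $1\le zn_T\le2$, this is at most $C\sqrt T\,e^{\nu T}$.

For $|a|\le1$ and large $T$, (2.4) and Paley–Zygmund give $zn_T(a)\ge2$ with probability at least $c$. Follow the lines through these points parallel to a fixed axis. Along each, $n_T$ tends to zero, so $zn_T$ lies in $[1,2]$ over a length at least $ce^{-\nu T}/\sqrt T$. Integrating over the lines,

$$zg_T'(z)=\int_a\langle zn_Te^{-zn_T}\rangle\ge c\,e^{-\nu T}/\sqrt T .\tag{4.1}$$

By (2.7), $\omega\le\nu$ for all $d$ and $\nu$.

### 4.2 The case $d=1$

Consider the torus (b). Except with probability $e^{-cT^2}$, we have $|\nabla r_T|\le Te^{(1-\nu)T}$ everywhere (appendix A). Let $a$ lie between the extreme values of $r_T$, more than $T^5e^{-\nu T}$ from both.

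Join a minimum and a maximum of $r_T$ by a shortest segment, and shift it sideways by up to $T^4e^{-T}$. Every shifted segment still crosses the level $a$. It therefore contains a piece of length $e^{-T}/T$ on which $|r_T-a|\le e^{-\nu T}$. These pieces cover an area at least $T^3e^{-2T}$, so $zn_T(a)\ge cT^3$.

Since $\int_an_T=1$, such levels contribute at most $ze^{-cT^3}$ to $zg_T'$. The exceptional event, and the levels more than $Te^{-\nu T}$ outside the range of $r_T$, contribute at most $Cze^{-cT^2}$. The remaining levels have total length at most $CT^5e^{-\nu T}$. With (2.7) and (4.1), we find for large $z$

$$c\,(\ln z)^{-1/2}z^{-\nu/\varepsilon}\le g^*-g(z)\le C\,(\ln z)^5z^{-\nu/\varepsilon}.\tag{4.2}$$

Thus $\omega=\nu$ for every $0<\nu<1$. The pinned partition function $g'$ then decays as $L^{-2+o(1)}$, with the exponent Molchan found for a hard wall [9].

This tests the matching procedure of [5] directly. That procedure uses translation invariance and the form $\mathcal C=1+(2-D)\mathbb C$. The torus (b) has this form with $2\nu$ in place of $2-D$, and $\mathbb C$ has the same non-zero Fourier modes in the limit (appendix A). The procedure would give $\omega/\varepsilon\approx0.305\,(2\nu)^2$, whereas the true value is $\nu/(2-\nu)$.

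### 4.3 Arbitrary embedding dimension

For $d\ge2$ the edge of $\mathcal R$ could be fractal, which would lower $\omega$. We show that this effect is small.

Let $J=\lceil1/\nu\rceil$, $\lambda=e^{-\nu J}$ and $T=(m+1)J$, with $m$ a large integer. For small $\nu$ the density is continuous (appendix A). Put $S=\{a:n(a)<\theta_0e^{-\varepsilon T}\}$. For $z=Te^{\varepsilon T}/\theta_0$, (2.6) gives

$$g^*-g(z)\le\langle|S\cap\mathcal R|\rangle+g^*e^{-T}.\tag{4.3}$$

Fix an $e^{-T}$-net of $\mathcal M$ with at most $Ce^{DT}$ points. Appendix A shows that, except with probability $Ce^{-2\nu T}$, every net point $x$ satisfies

$$\sum_te^{\nu t}|r(x)-r_t(x)|\le(R+C)T,\tag{4.4a}$$

$$\sum_te^{\nu t}|r_{t+J}(x)-r_t(x)|\le\big((1-\lambda)R+C\big)T,\tag{4.4b}$$

$$\sum_t\zeta_t\le CT,\qquad\zeta_t:=\big(R-e^{\nu t}\operatorname{dist}(r_t(x),S)\big)^+,\tag{4.4c}$$

$$|r(y)-r(x)|\le T^{2/3}e^{-\nu T}\quad\text{for }|x-y|\le e^{-T}.\tag{4.4d}$$

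The sums run over the integers $J\le t<T$.

Given $a=r(y)\in S$, choose a net point $x$ within $e^{-T}$ of $y$, and set

$$\alpha_t=e^{\nu t}|a-r_t(x)|-R,\qquad\beta_t=e^{\nu t}|r_{t+J}(x)-r_t(x)|-(1-\lambda)R .$$

By (4.4), both have sum at most $CT$. Since $a\in S$, we have $\alpha_t\ge-\zeta_t$. The triangle inequality gives $\beta_t\ge\alpha_t-\lambda\alpha_{t+J}$; for the last $J$ terms we use $\beta_t\ge-R$ instead. It follows that $\sum_t(\zeta_t+\alpha_t^++\beta_t^+)\le CT$.

Along one of the progressions $t_k=j+kJ$, with $J\le j<2J$, this sum is at most $Cm$. Put $y_k=r_{t_k}(x)$ and $R_k=Re^{-\nu t_k}$. For any $h>0$, all but $qm$ of the indices $0\le k<m$, with $q=C/(hR)$, then satisfy

$$\operatorname{dist}(y_k,S)\ge(1-h)R_k,\qquad|y_k-a|\le(1+h)R_k,\qquad|y_{k+1}-y_k|\le(1-\lambda+h)R_k .\tag{4.5}$$

So on most scales $a$ almost touches a ball free of $S$, and successive balls are almost nested. Appendix B shows that such points occupy little more volume than a layer around a smooth surface.

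Choose $h=\nu^{1/4}|\ln\nu|^{1/2}$, so that $q\ln(1/q)\le Ch$. Apply (B.1) for each $j$, with $\Lambda=R+\max|r|$. This gives

$$|S\cap\mathcal R|\le CJ\Lambda^de^{-\nu T(1-Ch)}.\tag{4.6}$$

All moments of $\Lambda$ are finite. By Cauchy–Schwarz, the exceptional event adds only $O(e^{-\nu T})$ to the mean. Inserting this into (4.3) proves (1.4).

The boundary $\partial\mathcal R$ lies in $S\cap\mathcal R$ for every $T$, and (B.1) also controls its neighborhood. By Borel–Cantelli, its upper box dimension is almost surely at most $d-1+C\nu^{1/4}|\ln\nu|^{1/2}$.

### 4.4 Second order in $2-D$

On the network (a) we claim

$$\omega=\nu-\frac{(d-1)\nu^2}{4D}+O(\nu^{5/2}|\ln\nu|),\tag{4.7}$$

which is (1.5). A shift of the field is a redundant perturbation whose exponent is fixed by the dimension of the field [16]. We turn this observation into an identity relating $\nu-\omega$ to the decay of an angular correlation.

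**A Ward identity.** Let $\Delta=\ln2/D$, $T=N\Delta$ and $z=\theta e^{\varepsilon T}$. The field $r_{k\Delta}(x)$ depends on the first $k$ digits of $x$. So the vectors $\xi_k(x)=e^{\nu k\Delta}(a-r_{k\Delta}(x))$ live on a binary tree, with $\xi_0=a$. Fix $x$ and define the free and interacting pinned ensembles

$$\langle O\rangle_{\diamond,0}=\int_a\langle p_T(a-r_T(x))\,O\rangle,\qquad\langle O\rangle_\diamond=\langle Oe^{-zn_T(a)}\rangle_{\diamond,0}\big/g_T'(z).$$

Both are normalized. In the first, the $\xi_k=\xi_k(x)$ are centered Gaussian with covariance $e^{-\nu\Delta|k-l|}$.

Differentiate the radial function $U(a)=\langle1-e^{-zn_T(a)}\rangle$. With hats denoting unit vectors,

$$-\int_a\hat a\cdot\nabla U=e^{\nu T}\,zg_T'(z)\,\langle\hat\xi_0\cdot\xi_N\rangle_\diamond .\tag{4.8}$$

The interaction depends only on the moduli of the vectors on the tree. Given all moduli, the directions form an $O(d)$ spin model on the tree. With $\varrho_k=|\xi_k|$, its couplings along the branch $x$ are $\kappa_k=\varrho_{k-1}\varrho_k/(2\sinh\nu\Delta)$. Integrating the spins successively, as for a chain [17], gives

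$$\langle\hat\xi_0\cdot\xi_N\rangle_\diamond=\Big\langle\varrho_N\,e^{-\sum_{k=1}^N\phi(\kappa_k)}\Big\rangle_\diamond,\qquad e^{-\phi(\kappa)}=\frac{I_{d/2}(\kappa)}{I_{d/2-1}(\kappa)}.\tag{4.9}$$

The function $\phi$ is positive and decreasing. It obeys $\phi\le C+\ln^+(1/\kappa)$, and $\phi=(d-1)/(2\kappa)+O(\kappa^{-2})$ for large $\kappa$.

The same computation at fixed $a$ shows that $U$ decreases with $|a|$. The left side of (4.8) therefore lies between $c\,U|_{|a|=1}$ and $C(1+g_T(z))$. By section 4.1 and (2.7), it stays between positive constants as $T\to\infty$. It remains to evaluate (4.9).

**The moduli stay close to $R$.** Let $Q$ be the cell of generation $k+1$ that leaves the branch $x$ at generation $k$. Let $\psi_k(\varrho_k)$ be the free mean of $e^{-zn_{Q,T}(a)}$ given $\xi_k$. We claim that, except for the last $N_0(\nu,\theta)$ values of $k$,

$$\psi_k\le\tfrac1{16}\quad(\varrho_k\le R-C_0),\qquad\psi_k\le\tfrac1{16}e^{-\Theta}\quad(\varrho_k\le R/2),\qquad\Theta=\frac{c}{\nu^2|\ln\nu|}.\tag{4.10}$$

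By Jensen's inequality it suffices to bound the mean of $e^{-zn_Q(a)}$. Use (3.7) inside $Q$ at $t=(k+1)\Delta+b$, with $N_0$ so large that $z\theta_0e^{-\varepsilon t}\ge\nu^{-3}$. On $Q$,

$$e^{\nu t}|a-r_t|\le e^{\nu(b+\Delta)}\varrho_k+o,$$

where $o$ is the largest modulus among $Ce^{Db}$ Gaussian vectors of variance at most $C\nu b$. Its mean is at most $C\sqrt\nu\,b\le C$.

For the first bound take $\eta=\sqrt\nu$. The hypothesis of (3.7) holds unless $o>C_0-C$, which has probability below $1/32$ for a large constant $C_0$. For the second take $\eta=1/(3|\ln\nu|)$. The hypothesis now holds unless $o>R/4$, which by (A.1) has probability at most $e^{-cR^2/(\nu b)}$. This proves (4.10).

Set $\gamma=R\nu\Delta/2$, so that $2\gamma R=\ln16$, and

$$F(\varrho)=\gamma\,|\varrho-R+C_0|+\Theta\,1_{\varrho\le R/2}.$$

Then (4.10) gives $\psi_k(\varrho)e^{F(\varrho)}\le e^{\gamma(\varrho-R+C_0)}$. The side cells are independent given the branch. Also, (A.1) applies to $\sum_k\varrho_k$ with $\sigma^2\le(N+1)\coth(\nu\Delta/2)$. Up to factors independent of $T$,

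$$\big\langle e^{-zn_T+\sum_kF(\varrho_k)}\big\rangle_{\diamond,0}\le\big\langle e^{\gamma\sum_k(\varrho_k-R+C_0)}\big\rangle_{\diamond,0}\le e^{N[\gamma^2/(\nu\Delta)-\gamma R+C\gamma]}\le e^{-DT+C\sqrt\nu\,T}.$$

By (4.1), $g_T'(z)\ge ce^{-DT}/\sqrt T$. For large $T$ we conclude that

$$\big\langle e^{\sum_kF(\varrho_k)}\big\rangle_\diamond\le e^{C\sqrt\nu\,T}.\tag{4.11}$$

**Evaluation.** Let $\phi^*=(d-1)\nu\Delta/R^2$. If $\varrho_{k-1},\varrho_k\ge R/2$, then

$$|\phi(\kappa_k)-\phi^*|\le C\nu^{5/2}\big(1+|\varrho_{k-1}-R|+|\varrho_k-R|\big).\tag{4.12}$$

Because $\phi$ decreases, the resulting lower bound on $\phi(\kappa_k)$ holds for all moduli.

By (4.11), $\sum_k|\varrho_k-R|\le CT$ except with probability $e^{-\sqrt\nu T}$. The event $\varrho_N>T$ contributes only $O(e^{-cT^2})$. Hence (4.9) is at most $\exp(-N\phi^*+C\nu^{5/2}T)$.

For the converse we use Jensen's inequality. By (4.11), the mean of $\sum_k|\varrho_k-R|$ is at most $CT$. The mean number of $k$ with $\varrho_k\le R/2$ is at most $C\nu^{5/2}|\ln\nu|\,T$.

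To control very small moduli, condition on all other moduli of the tree. The density of $\varrho_k$ is then a product of $\varrho^{d-1}$, angular integrals that increase with $\varrho$, and factors that vary by a bounded ratio on $[0,\sqrt\nu]$. Therefore

$$\langle\ln^+(\sqrt\nu/\varrho_k)\rangle_\diamond\le C\,\mathbb P_\diamond[\varrho_k\le\sqrt\nu].$$

Where (4.12) does not apply, we use $\phi(\kappa_k)\le C+\ln^+(\sqrt\nu/\varrho_{k-1})+\ln^+(\sqrt\nu/\varrho_k)$. Altogether,

$$\Big\langle\sum_k\phi(\kappa_k)-\ln\varrho_N\Big\rangle_\diamond\le N\phi^*+C\nu^{5/2}|\ln\nu|\,T .$$

Thus (4.9) decays in $T$ at the rate $(d-1)\nu/R^2+O(\nu^{5/2}|\ln\nu|)$. With (4.8), (2.7) and $R^2=4D/\nu$, this proves (4.7).

## 5 Conclusion

We have obtained the effective coupling near $D=2$ from weak coupling all the way to the fixed point. Saturation sets in through a singularity at $(2-D)\ln z=D$. An expansion in $2-D$ at fixed $z$ explores only the neighborhood of $s=0$, which explains why it misses the linear term of $\omega$.

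The two terms of (1.5) have simple origins. The first reflects a depleted layer of thickness $z^{-\nu/\varepsilon}$ at the edge of the region filled by the manifold. The second comes from the slow rotation of the direction $\hat\xi_k$ from scale to scale.

Some questions remain open. The second coefficient is proved only on the hierarchical network. Since it involves only $D$, $\nu$ and $d$, we conjecture that (4.7) holds for the other realizations too. Apart from (4.2), we have bounded the upper and lower limits defining $\omega$ without showing that they coincide. We have also not shown that the dimensionally continued series of [5] defines a theory at $z=\infty$.

## Appendix A: The propagator and its fluctuations

**The torus.** Let $K$ be smooth, radial and positive definite on $\mathbb R^2$, supported in a disc of radius less than $1/2$, with $K(0)=1$. Scale $u$ gives the mode $k\ne0$ the variance $2\nu e^{-(2+2\nu)u}\hat K(e^{-u}k)\,du$. Integrating over all real $u$ gives

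$$2\nu\,|k|^{-2-2\nu}\int_0^\infty w^{1+2\nu}\hat K(w)\,dw .$$

The integral tends to $2\pi$ as $\nu\to0$, matching the normalization of [5]. The scales $u<0$ give variances that are $O(\nu)$ and decay rapidly in $k$; they form $r_0$. The zero mode drops out of (2.5).

**Gaussian bounds.** We use two standard results [18]. The supremum $X$ of a centered Gaussian family with variances at most $\sigma^2$ satisfies

$$\langle e^{\gamma(X-\langle X\rangle)}\rangle\le e^{\gamma^2\sigma^2/2},\qquad\mathbb P[X>\langle X\rangle+w]\le e^{-w^2/2\sigma^2}.\tag{A.1}$$

Dudley's bound is $\langle X\rangle\le C\int_0^\infty\sqrt{\ln\mathcal N(\delta)}\,d\delta$, where $\mathcal N(\delta)$ is the covering number of the family in $L^2$. Sums of moduli of Gaussian vectors are such suprema.

Increments of $W_u$ have variance at most $Ae^{2u}|x-y|^2$. So on a ball of radius $e^{-u}$, the maximum of $|W_u|$ has mean at most $\sqrt{du}+C$. A union bound over $Ce^{Du}$ balls gives

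$$\big\langle\max_x|W_u(x)|^d\big\rangle^{1/d}\le\sqrt{2D}\,u+C(1+\sqrt u).\tag{A.2}$$

The same argument bounds the moments of $\max|r_0|$ and $\max|r|$. Applied on balls of radius $e^{-T}$ to $e^{\nu T}(r(y)-r(x))$, it gives (4.4d). Applied to $e^{(\nu-1)T}\nabla r_T$, it gives the gradient bound of section 4.2.

**Proof of (4.4a,b).** Consider $\sum_te^{\nu t}|r_{t+J'}(x)-r_t(x)|$ with $J'=\infty$ or $J$. Its mean is at most $\sqrt d\,T$. The noise $dW_u$ enters with total weight at most $\sqrt{2\nu}\,(1-e^{-\nu J'})/(1-e^{-\nu})$, and this weight decays exponentially for $u>T$. Thus, for large $T$,

$$\sigma^2\le\frac{2T}\nu(1-e^{-\nu J'})^2(1+C\nu).$$

Take $w=\sigma\sqrt{2(D+2\nu)T}$ in (A.1) and sum over the net.

**Oscillation.** From now on $\eta=\sqrt\nu$, so that $\nu b^2\le C$. For $t\ge b$ let

$$o_t=e^{\nu t}\max_{|y-x|\le e^{b-t}}|r_t(y)-r_t(x)|.$$

In this ball, increments of $e^{\nu t}r_t$ have variance at most $C\nu\min(b,e^{2t}|y-y'|^2)$. Dudley's bound gives $\langle o_t\rangle\le C\sqrt\nu\,b\le C$. The case $t=b$ shows that $\langle\max|r_b|\rangle\le C$.

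In $\sum_to_t$, the noise at scale $u$ has weight at most

$$C\sqrt\nu\sum_{t\ge u}e^{\nu(t-u)}\min(1,e^{b+u-t})\le C,$$

and $r_0$ adds a bounded variance. So $\sigma^2\le CT$. By (A.1), $\sum_to_t\le CT$ on the whole net, except with probability $Ce^{-2\nu T}$.

**Smoothness of the density.** We use Berman's Fourier method [19]. For $(2d+4)\nu\le D/2$,

$$\Big\langle\Big|\int_{x\in Q}e^{ie^{\nu t}k\cdot r(x)}\Big|^2\Big\rangle_t\le\int_{x,y\in Q}e^{-k^2\min(1,e^t|x-y|)^{2\nu}}\le\frac{C\,(|Q|+e^{-Dt})^2}{(1+|k|)^{2d+4}} .$$

By Fourier inversion $n_Q$ is continuously differentiable. For the annulus,

$$\big\langle\sup_a|\nabla n_{\mathcal A}|\big\rangle_t\le Ce^{Db}e^{(\nu-\varepsilon)t}.\tag{A.3}$$

**Proof of (4.4c).** Let $\mathcal B_t$ be the set of $a$ satisfying the hypothesis of (3.7) for $\mathcal A_t(x)$. Let $H_t$ be the event that $n_{\mathcal A}\ge\theta_0e^{-\varepsilon t}$ on all of $\mathcal B_t$.

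Apply (3.7) on a net of $\mathcal B_t$ of mesh $e^{-3/\nu^3-\nu t}$, which has at most $e^{C/\nu^3}$ points. Interpolate using (A.3) and Markov's inequality. This gives $\mathbb P_t[H_t^c]\le e^{-1/\nu^3}$.

Along a progression $t_k=j+kJ$, the annulus $\mathcal A_{t_k}$ is at least $e^{-t_k}$ away from all earlier ones, because $J\ge b+1$. The bound on $H_{t_k}^c$ therefore also holds conditionally on the earlier events. More than $\nu m$ failures occur with probability at most $2^me^{-m/\nu^2}\le e^{-T/(3\nu)}$. This may be summed over $j$ and over the net.

On $H_t$ the set $\mathcal B_t$ misses $S$. Moreover, $\mathcal B_t$ contains the ball of radius $((1-2\eta)R-o_t)e^{-\nu t}$ about $r_t(x)$. Hence

$$\zeta_t\le2\eta R+o_t+R\,1_{H_t^c}.$$

Each of the three terms has sum at most $CT$.

## Appendix B: Volume of a set bordered by nested holes

Let $e^{-2}\le\lambda\le e^{-1}$, $R_k=R_0\lambda^k$, $\Lambda\ge R_0$ and $0<h,q\le\frac14$. Let $S'\subset S\cap B(0,\Lambda)$. Suppose that every $a\in S'$ has points $y_k(a)$ satisfying (4.5) for all but $qm$ of the indices $0\le k<m$. Write $\Omega^w$ for the $w$-neighborhood of a set $\Omega$. We claim

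$$|(S')^{hR_m}|\le C\Lambda^d\lambda^m\exp\big[Cm\big(h+q\ln(1/q)\big)\big].\tag{B.1}$$

Bounds of this kind are known for mean porous sets [20,21], with an error of order $1/|\ln h|$. The nesting condition in (4.5) reduces this to $O(h)$.

We first need two facts on perimeters. Let $\Omega$ be a finite union of balls and $B$ a ball of radius $\ell$. The divergence theorem gives $\operatorname{Per}(\Omega\cap B)\ge\frac d\ell|\Omega\cap B|$, and $\operatorname{Per}B=\frac d\ell|B|$. Combined with the standard inequality $\operatorname{Per}(\Omega\cup B)+\operatorname{Per}(\Omega\cap B)\le\operatorname{Per}\Omega+\operatorname{Per}B$, this yields

$$\operatorname{Per}(\Omega\cup B)\le\operatorname{Per}\Omega+\frac d\ell\,|B\setminus\Omega| .\tag{B.2}$$

By iteration, (B.2) holds for adding any finite union of balls of radii at least $\ell$. If the balls of $\Omega$ have radii at least $\ell$, it applies to $\Omega^w$. Since $\partial_w|\Omega^w|=\operatorname{Per}\Omega^w$ for almost every $w$, Gronwall's inequality gives

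$$|\Omega^w\setminus\Omega|\le\frac\ell d\,(e^{dw/\ell}-1)\operatorname{Per}\Omega .\tag{B.3}$$

Now sort the points of $S'$ by their set $I$ of indices satisfying (4.5). There are at most $(e/q)^{qm}$ classes. In one class, choose a maximal $R_m$-separated subset. Let $\Omega_k$ be the union of the open balls $B(y_i(a),(1-2h)R_i)$, over $a$ in this subset and $i\in I$ with $i\le k$. All radii in $\Omega_k$ are at least $R_k/2$.

Let $i<k$ be successive elements of $I$. If $k=i+1$, the third condition in (4.5) gives $\Omega_k\subset\Omega_i^{3hR_i}$. In any case, the second condition gives $\Omega_k\subset\Omega_i^{3R_i}$. By (B.2) and (B.3),

$$\frac{\operatorname{Per}\Omega_k}{\operatorname{Per}\Omega_i}\le\begin{cases}1+Ch,&k=i+1,\\ C\lambda^{-(k-i)},&k>i+1.\end{cases}$$

The product of these factors is at most $e^{C(h+q)m}$. For $i=\min I$ we have $\operatorname{Per}\Omega_i\le C\Lambda^d/R_i$, by (B.2).

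Let $k=\max I$. By the first condition in (4.5), the $hR_m$-neighborhood of the class misses $\Omega_k$. By the second, it lies in $\Omega_k^{3R_k}$. By (B.3), its volume is at most

$$CR_k\operatorname{Per}\Omega_k\le C\Lambda^d\lambda^{k-i}e^{C(h+q)m}.$$

Since $k-i\ge m-1-qm$, summing over the classes proves (B.1).
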